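\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\R\mathrm{P}}
\newcommand{\lie}{\mathcal{L}}
\newcommand{\lag}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\tQ}{\widetilde{\mathcal{Q}}}

\title{The hypercycle of a checkerboard incircular net\\ from a single incircle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
\textbf{Abstract.}
Bobenko, Lutz, Pottmann and Techter proved that Lie checkerboard incircular nets reduce to nets of lines in a space form,
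and that these lines touch a hypercycle whose pencil of quadrics contains two distinguished hyperboloids.
We give a shorter proof.
Its main step is that a quadratic form vanishing on the net is determined by its restriction to the plane of one incircle.
The same observation shows that the hypercycle is unique and yields the incidence theorems of Miquel type.

\section{Introduction}

An \emph{incircular net} is a planar grid of straight lines in which every cell has an inscribed circle.
Such grids go back to B\"ohm \cite{B}, and their lines envelop a conic.
Akopyan and Bobenko \cite{AB} asked for incircles only in the black cells of a checkerboard coloring.
The resulting \emph{checkerboard incircular nets} belong to Laguerre geometry,
where the conic is replaced by a \emph{hypercycle}.
In the Euclidean plane this was discovered by Bobenko, Schief and Techter \cite{BST}.

Bobenko, Lutz, Pottmann and Techter \cite{BLPT} extended the theory to Lie geometry and to all space forms.
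Their main structural result has two parts \cite[Theorems 8.4 and 8.5]{BLPT}.
A generic Lie checkerboard incircular net is Lie equivalent to a hyperbolic, elliptic or Euclidean one.
Its lines then touch a hypercycle, and the corresponding pencil of quadrics contains two hyperboloids,
ruled by the chords which join consecutive lines of the net in the quadric model.

In \cite{BLPT} the first part is obtained by induction along a chain of combinatorial cubes.
For the second part, one hyperboloid is recovered inside the pencil chord by chord,
by means of a lemma on intersecting secants of the base curve.
This lemma comes from \cite[Lemma 3.2]{BST} and is also used in the later work \cite{BF}.
The accompanying theorems of Miquel type rest on a further tool, the theorem of the eight associated points.

We show that all three tools can be dispensed with.
The chords of one parity already pass through every point of the net, and this gives the classification at once.
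Next, the Laguerre quadric and both hyperboloids contain the net.
But \emph{a quadratic form vanishing on the net is determined by its restriction to the plane of one incircle},
and there it defines a conic through four given points.
So the three quadrics belong to one pencil.
Read in the opposite direction, the same statement is Miquel's theorem.

The idea of viewing the chords as rulings of hyperboloids is due to \cite{BST},
and appears in dual form in \cite[Theorem 3.1(v)]{AB}.
Our two lemmas are classical in nature.
The first is the construction of a regulus.
The second splits off a plane from a quadric, just as a conic is split off from a cubic in the usual algebraic proof of Pascal's theorem.
What we contribute is the use of the second lemma in place of the tools above.
The explicit parametrizations of \cite{BST,BLPT} are not discussed here.

In Section \ref{sec:nets} we fix the terminology, and in Section \ref{sec:quadrics} we prove the two lemmas.
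The main result is derived in Section \ref{sec:main}, and the incidence theorems in Section \ref{sec:miquel}.
In Appendix \ref{sec:degenerate} we compare our explicit assumptions with the genericity assumed in \cite{BLPT}.
Apart from linear algebra, including Witt's theorem, no outside result is used.

\section{Checkerboard incircular nets and their chords}
\label{sec:nets}

In this section we recall the projective models, following \cite{BLPT}; see also \cite{C}.
We write $\wedge$ for the join of projective subspaces.
A \emph{hyperboloid} is a quadric of signature $(++--)$ in a three-dimensional projective space.

\subsection{Lie and Laguerre geometry}

The oriented circles of the two-sphere are the points of the \emph{Lie quadric} $\lie\subset\RP^4$, defined by the form
\[
  \langle x,x\rangle = x_1^2+x_2^2+x_3^2-x_4^2-x_5^2 .
\]
The orthogonal maps of this form induce the \emph{Lie transformations}.
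A projective line contained in $\lie$ is called \emph{isotropic}.

For $n=e_3$, $e_4$, $e_3+e_4$ the section $\lag=\lie\cap n^\perp$ is the \emph{Laguerre quadric}
of the hyperbolic, elliptic, Euclidean plane, respectively.
Its signature is $(++--)$, $(+++-)$, $(++-0)$.
The points of $\lag$, except for the vertex in the Euclidean case, are the oriented lines of that plane.
The planar sections of $\lag$ are its (generalized) oriented circles.

\begin{definition}[Hypercycles]
  A \emph{hypercycle} is the family of oriented lines given by the intersection of $\lag$ with another quadric of $n^\perp\simeq\RP^3$.
  This intersection is its \emph{base curve}, and the two quadrics span its \emph{pencil}.
  An oriented line is in \emph{oriented contact} with the hypercycle if it is a point of the base curve.
\end{definition}

\subsection{Chords}

Four points of $\lie$ form a \emph{circumscribed quadrilateral} if they are coplanar.
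For oriented lines this means that they touch one oriented circle.

\begin{definition}[Checkerboard incircular nets]
  Two sequences $(\ell_i)_{i\in\Z}$, $(m_j)_{j\in\Z}$ of points of $\lie$ form a \emph{Lie checkerboard incircular net}
  if the quadrilateral $(\ell_i,\ell_{i+1},m_j,m_{j+1})$ is circumscribed whenever $i+j$ is even.
  If all the points are oriented lines of the hyperbolic, elliptic or Euclidean plane, the net is named accordingly.
\end{definition}

Throughout, these quadrilaterals are assumed to be generic as in \cite[Remark 8.2]{BLPT}:
\begin{equation}
  \label{eq:G}
  \text{no three of the points } \ell_i,\ell_{i+1},m_j,m_{j+1} \text{ are collinear for even } i+j. \tag{G}
\end{equation}
The \emph{chords} of the net are the projective lines
\[
  L_i=\ell_i\wedge\ell_{i+1},\qquad M_j=m_j\wedge m_{j+1}.
\]
We call a chord \emph{even} or \emph{odd} according to its index.
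Two facts are immediate from the definitions:
\begin{itemize}
\item $L_i$ meets $M_j$ whenever they have the same parity;
\item every point of the net lies on an even chord and on an odd chord.
\end{itemize}

\begin{definition}[Non-degenerate nets]
  The even chords are called \emph{skew} if $L_0,L_2,L_4$ are pairwise skew and $M_0,M_2,M_4$ are pairwise skew.
  The same term is used for the odd chords, with the indices $1,3,5$.
  A net is \emph{non-degenerate} if its even chords are skew, its odd chords are skew, and at least one chord is not isotropic.
\end{definition}

\section{Quadrics through lines and points}
\label{sec:quadrics}

In this section we prove two elementary facts of projective geometry.
The first produces quadrics, and the second bounds their number.

\begin{lemma}[Regulus]
  \label{lem:regulus}
  Let $(A_k)$, $(B_l)$ be two families of lines in a real projective space such that every $A_k$ meets every $B_l$.
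  Suppose that $A_0,A_1,A_2$ are pairwise skew, and that so are $B_0,B_1,B_2$.
  Then the lines span a three-dimensional subspace.
  Exactly one quadric of this subspace contains them all, and it is a hyperboloid.
\end{lemma}
\begin{proof}
  Let $W=A_0\wedge A_1$.
  Every $B_l$ has two points in $W$, on $A_0$ and $A_1$, and so lies in $W$.
  Then every $A_k$ has two points in $W$, on $B_0$ and $B_1$, and so lies in $W$.

  Choose homogeneous coordinates $(u,v)\in\R^2\times\R^2$ on $W$ with $A_0=\{v=0\}$ and $A_1=\{u=0\}$.
  The line $A_2$ is the graph of an invertible linear map, so we may take $A_2=\{u=v\}$.
  A quadratic form vanishes on $A_0$ and $A_1$ if and only if it is bilinear in $u$ and $v$.
  It also vanishes on $A_2$ if and only if it is alternating, that is, a multiple of
  \[
    q=u_1v_2-u_2v_1 .
  \]
  This form has signature $(++--)$.
  It has three zeros on every $B_l$, on $A_0,A_1,A_2$, and so vanishes on $B_l$.
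  Then it has three zeros on every $A_k$, on $B_0,B_1,B_2$, and so vanishes on $A_k$.
\end{proof}

\begin{lemma}[Restriction to a plane]
  \label{lem:plane}
  Let $X\subset\RP^3$, and let $P$ be a plane containing four points of $X$ of which no three are collinear.
  If $X\setminus P$ is not contained in a plane,
  then the quadratic forms vanishing on $X$ form a vector space of dimension at most two.
\end{lemma}
\begin{proof}
  Choose coordinates in which $P=\{x_4=0\}$ and the four points are $e_1$, $e_2$, $e_3$, $e_1+e_2+e_3$.
  A quadratic form vanishing on $X$ restricts on $P$ to an element of the two-dimensional space
  \[
    \{\alpha x_1x_2+\beta x_2x_3+\gamma x_3x_1 \mid \alpha+\beta+\gamma=0\}.
  \]
  If the restriction is zero, the form is $x_4h$ with a linear form $h$.
  Since $h$ vanishes on $X\setminus P$, it is zero.
  Thus restriction to $P$ is injective.
\end{proof}

\section{Classification and hypercycles}
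\label{sec:main}

We now prove the two parts of the main result.

\begin{theorem}[Classification]
  \label{thm:classification}
  Suppose that the even or the odd chords of a Lie checkerboard incircular net are skew.
  Then the net spans a hyperplane of $\RP^4$,
  and a Lie transformation maps it to a hyperbolic, elliptic or Euclidean checkerboard incircular net.
\end{theorem}
\begin{proof}
  The chords of either parity have the same span as the net.
  By Lemma \ref{lem:regulus} this span is a hyperplane $n^\perp$.
  Scale $n$ so that $\langle n,n\rangle\in\{1,-1,0\}$.
  By Witt's theorem \cite[Chapter III]{A}, two non-zero vectors with the same value of a non-degenerate real quadratic form
  are related by an orthogonal map.
  So we can move $n$ to $e_3$, $e_4$ or $e_3+e_4$, and the net to the corresponding Laguerre quadric.

  In the Euclidean case the vertex of $\lag$ is not a point of the net.
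  Indeed, a plane through the vertex meets $\lag$ in at most two lines through the vertex,
  so a circumscribed quadrilateral containing the vertex would violate \eqref{eq:G}.
\end{proof}

\begin{theorem}[Hypercycle]
  \label{thm:hypercycle}
  Consider a non-degenerate hyperbolic, elliptic or Euclidean checkerboard incircular net.
  \begin{enumerate}
  \item Its even chords lie on a unique quadric $\Q$, and its odd chords on a unique quadric $\tQ$.
    Both are hyperboloids.
  \item Exactly one hypercycle is in oriented contact with all its lines.
    The pencil of this hypercycle consists of all quadrics through the net, and in particular contains $\Q$ and $\tQ$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Part (i) is Lemma \ref{lem:regulus}.
  For (ii), let $N$ be the space of quadratic forms on $\R^4$ that vanish at all points of the net.
  It contains the forms of $\lag$, $\Q$ and $\tQ$.
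  Since some chord does not lie on $\lag$, one of the two hyperboloids differs from $\lag$.
  Hence $\dim N\ge2$.

  Let $P=L_0\wedge M_0$ be the plane of one incircle.
  The chords $L_2$ and $L_4$ are skew to $L_0$, so they meet $P$ only in their points on $M_0$.
  By \eqref{eq:G}, the points $\ell_2,\ell_3,\ell_4,\ell_5$ therefore lie outside $P$.
  They are not coplanar, because $L_2$ and $L_4$ are skew.
  Lemma \ref{lem:plane} gives $\dim N\le2$.

  Thus the quadrics through the net form exactly one pencil, and it contains $\lag$, $\Q$ and $\tQ$.
  Its base curve is the required hypercycle, and there is no other.
\end{proof}

\begin{remark}
  By Proposition \ref{prop:generic}, Theorem \ref{thm:classification} applies to every net that is generic in the sense of \cite{BLPT}.
  The stronger assumption of Theorem \ref{thm:hypercycle} makes explicit what the proof in \cite{BLPT} takes to hold generically:
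  that the chords lie on hyperboloids, and that one of these spans a pencil with $\lag$.
  Neither requirement can be omitted (see Appendix \ref{sec:degenerate}).
  We do not need the points of the net to be pairwise distinct, so periodic nets are allowed.
\end{remark}

\section{Incidence theorems of Miquel type}
\label{sec:miquel}

The results above did not use Miquel's theorem.
In this section we obtain it from the contrapositive of Lemma \ref{lem:plane},
together with its companion for hypercycles \cite[Theorems 8.1, 8.3 and 8.6]{BLPT}.

\begin{theorem}
  \label{thm:miquel}
  Let $\ell_1,\dots,\ell_4,m_1,\dots,m_4$ be distinct points of $\lie$, no five of them coplanar,
  such that $(\ell_i,\ell_{i+1},m_i,m_{i+1})$ is circumscribed for $i=1,2,3$.
  Then $(\ell_1,\ell_4,m_1,m_4)$ is circumscribed in each of the following cases.
  \begin{enumerate}
  \item The quadrilaterals $(\ell_1,\ell_2,m_3,m_4)$ and $(\ell_3,\ell_4,m_1,m_2)$ are circumscribed,
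    and at least one of the chords $L_1,L_3,M_1,M_3$ is not isotropic.
  \item The eight points are oriented lines in contact with a hypercycle,
    which is not the union of the incircles of $(\ell_1,\ell_2,m_1,m_2)$ and $(\ell_3,\ell_4,m_3,m_4)$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Write $P_{ij}$ for the plane of a circumscribed quadrilateral $(\ell_i,\ell_{i+1},m_j,m_{j+1})$.
  It contains none of the other four points.
  No three of $\ell_2,\ell_3,m_2,m_3$ are collinear, since this would put a fifth point into $P_{11}$ or $P_{33}$.

  The eight points lie in a three-dimensional space $W$.
  In case (ii) this is given.
  In case (i), the space $W=P_{11}\wedge\ell_3$ contains $P_{22}$ and $P_{31}$, hence $m_3$ and $\ell_4$, and then $P_{13}$, hence $m_4$.

  Let $p_{ij}$ be a linear form defining $P_{ij}$ in $W$, and let $b$ be the restriction of the Lie form to $W$.
  Three linearly independent quadratic forms vanish at the eight points.
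  In case (i) they are $p_{11}p_{33}$, $p_{13}p_{31}$ and $b$:
  the first two are not proportional and vanish on all of $L_1,L_3,M_1,M_3$, whereas $b$ does not.
  In case (ii) they are $p_{11}p_{33}$ and two forms spanning the pencil of the hypercycle.
  By Lemma \ref{lem:plane} with $P=P_{22}$, the remaining points $\ell_1,\ell_4,m_1,m_4$ are coplanar.
\end{proof}

\appendix
\section{Degenerate cases}
\label{sec:degenerate}

The standing assumption of \cite[Remark 8.3]{BLPT} is that no five points are coplanar.
In this appendix we relate it to our assumptions.
Note that shifting all indices by one interchanges the two parities.

\begin{proposition}
  \label{prop:generic}
  Suppose that the points of a Lie checkerboard incircular net are distinct and that no five of them are coplanar.
  Then \eqref{eq:G} holds.
  The chords of each parity are either skew or all pass through one point,
  and the second alternative occurs for at most one parity.
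\end{proposition}
\begin{proof}
  Let $i+j$ be even.
  If $m_j$ or $m_{j+1}$ were on $L_i$, it would be a fifth point in the plane of $L_i$ and $M_{j+2}$.
  Together with the symmetric statement this gives \eqref{eq:G}.

  Suppose that two chords $L_i$, $L_{i'}$ of equal parity, $i\ne i'$, meet in a point $z$.
  They carry four points of the net, so they are distinct and their plane contains no further point of the net.
  A chord $M_j$ of this parity meets both of them without lying in their plane, so it passes through $z$.
  Interchanging the two families, we see that all chords of this parity pass through $z$.
  The same applies if we start from two chords $M_j$, $M_{j'}$.
  By \eqref{eq:G}, $z$ is not a point of the net.

  Suppose that the even chords pass through $z$ and the odd chords through $\tilde z$.
  A plane containing $L_1$ and $L_2$ then contains $L_3=\ell_3\wedge\tilde z$ and $L_4=\ell_4\wedge z$.
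  So it contains $\ell_1,\dots,\ell_5$, a contradiction.
\end{proof}

Three concurrent lines never lie on a hyperboloid.
For the nets of Proposition \ref{prop:generic}, skewness of both parities is therefore necessary for the existence of the two hyperboloids.

\begin{remark}
  The concurrent case includes ordinary incircular nets, and here a cone takes the place of one hyperboloid.
  Consider a net as in Proposition \ref{prop:generic} on a Laguerre quadric.
  Let its even chords be skew and not all isotropic, and let its odd chords pass through $z$.
  The proof of $\dim N=2$ in Theorem \ref{thm:hypercycle} then needs only $\Q$, so the hypercycle exists and is unique.
  A quadric of its pencil through $z$ has three points on every odd chord, and thus contains them all.
  It is singular at $z$, since $L_1,L_3,M_1$ are not coplanar.
\end{remark}

Finally, a net all of whose chords are isotropic need not have a hypercycle, even if no five of its points are coplanar.

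\begin{example}
  In suitable coordinates the hyperbolic Laguerre quadric is $x_1x_4=x_2x_3$.
  Denote its point $[1,s,t,st]$ by $(s,t)$, so that $s=\mathrm{const}$ and $t=\mathrm{const}$ are rulings of the two families.
  Choose real numbers $a_k,b_k,c_k,d_k$, $k\in\Z$, algebraically independent over $\mathbb{Q}$, and put
  \[
    \ell_{2k}=(a_k,b_k),\quad \ell_{2k+1}=(a_k,b_{k+1}),\quad
    m_{2k}=(c_k,d_k),\quad m_{2k+1}=(c_{k+1},d_k).
  \]
  For even $i+j$ the chords $L_i$ and $M_j$ are rulings of different families.
  So this is a checkerboard incircular net, and both parities are skew.

  A planar section consisting of two rulings contains at most four points of the net.
  On any other planar section, four points of the net would have eight different, hence algebraically independent, coordinates.
  Such points are not coplanar.
  Thus no five points of the net are coplanar.

  A hypercycle is given by a non-trivial linear relation between the nine monomials $s^\mu t^\nu$, $0\le\mu,\nu\le2$.
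  The nine points $\ell_0,\ell_2,\dots,\ell_{16}$ have algebraically independent coordinates and satisfy no common relation of this kind.
\end{example}

\begin{thebibliography}{BLPT}

\bibitem[AB]{AB}
A.~V. Akopyan and A.~I. Bobenko,
\emph{Incircular nets and confocal conics},
Trans. Amer. Math. Soc. 370 (2018), 2825--2854.

\bibitem[Ar]{A}
E.~Artin,
\emph{Geometric Algebra},
Interscience, 1957.

\bibitem[BF]{BF}
A.~I. Bobenko and A.~Y. Fairley,
\emph{Circular nets with spherical parameter lines and terminating Laplace sequences},
arXiv:2312.04341.

\bibitem[BLPT]{BLPT}
A.~I. Bobenko, C.~O.~R. Lutz, H.~Pottmann and J.~Techter,
\emph{Non-Euclidean Laguerre geometry and incircular nets},
arXiv:2009.00978. Statement numbers refer to the arXiv version.

\bibitem[BST]{BST}
A.~I. Bobenko, W.~K. Schief and J.~Techter,
\emph{Checkerboard incircular nets. Laguerre geometry and parametrisation},
Geom. Dedicata 204 (2020), 97--129, arXiv:1808.07254.

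\bibitem[B\"o]{B}
W.~B\"ohm,
\emph{Verwandte S\"atze \"uber Kreisvierseitnetze},
Arch. Math. 21 (1970), 326--330.

\bibitem[Ce]{C}
T.~E. Cecil,
\emph{Lie Sphere Geometry},
2nd edition, Springer, 2008.

\end{thebibliography}

\end{document}
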